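\documentclass[12pt]{iopart}

\usepackage{iopams}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newenvironment{proof}{\par\noindent\textit{Proof.} }{\hfill$\square$\par\medskip}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{A quantum gas microscope with loss-assisted super-resolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show theoretically that atom loss during fluorescence imaging enables site-resolved imaging of a two-dimensional optical lattice at any filling and at any ratio $\beta$ of the diffraction limit to the lattice constant.
The fluorescence is recorded as a movie, and each atom is located from the difference between two frames at the moment when it disappears.
For independent emitters and shot-noise-limited detection, we prove that of order $\beta^6$ detected photons per atom, up to a logarithmic factor, give any prescribed fidelity below unity.
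The guarantee holds for every occupation pattern and system size, and it tolerates weak hopping, stray light and unknown site-dependent brightness.
We also prove that of order $\beta^6$ photons are necessary, for any distribution of the loss times and any analysis of the movie.
If the atoms are divided at random into $B\le\beta^2$ batches by shelving, both bounds become $\beta^6/B^2$.
A microscope with a loss rate $\gamma$ per detected photon can thus reach $\beta\sim\gamma^{-1/6}$ without shelving and $\beta\sim\gamma^{-1/2}$ with it, up to logarithms, with neither site addressing nor expansion of the lattice.
\end{abstract}

\pacs{67.85.-d, 07.60.Pb, 37.10.Jk, 42.30.Wb}
\vspace{2pc}
\noindent{\it Keywords}: cold atoms, optical lattice, quantum gas microscope, super-resolution

\maketitle

\section{Introduction}
A quantum gas microscope (QGM) records the occupation of every site of an optical lattice, and so gives direct access to the correlations of Hubbard systems \cite{Bakr,Sherson}.
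Tunnelling and dipolar interactions both become stronger as the lattice constant $a$ is reduced, and this is especially valuable for heavy atoms.
The resolution, however, is fixed by the probe wavelength $\lambda$ and the numerical aperture NA.
We measure the difficulty of the imaging by
\begin{equation}
\beta=\frac{\lambda}{2a\,\mathrm{NA}},
\end{equation}
so that the Rayleigh radius is $1.22\beta$ lattice constants.

Yamamoto \textit{et al} \cite{Yamamoto} realized a QGM for $^{174}\mathrm{Yb}$ with $a=266$ nm, $\lambda=399$ nm and $\mathrm{NA}=0.75$, which nominally gives $\beta=1$.
With narrow-line cooling they detected 200 photons per atom.
They obtained a fidelity of 87(2)\%, limited by loss and hopping, for samples diluted to a filling of about 0.02 by a weak excitation to a metastable state.
A recent $^{171}\mathrm{Yb}$ microscope has a reconstruction fidelity of 99.82(2)\% and a pinning fidelity of 98.40(3)\% at $\beta\approx0.8$ \cite{Villela}.
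Erbium atoms in a 266 nm lattice have been detected with 99.4\% fidelity after an expansion of the lattice \cite{Su}.
For dense two-dimensional samples imaged without expansion, the largest ratio known to us is $\beta\approx1.8$, where a neural network gives fidelities of about 96\% or more \cite{Impertro}.
Improved estimators for strongly overlapping images have also been tested numerically \cite{Cheneau1,Cheneau2}.

These methods infer the occupation from a single exposure, which becomes rapidly harder as $\beta$ grows.
For $\beta\ge\sqrt2$ the two checkerboard patterns of an infinite lattice have exactly the same mean image.
More generally, the resolution gained by processing one band-limited image grows only logarithmically with the signal-to-noise ratio \cite{Kosarev}.
A longer exposure also allows more atoms to hop or to be lost.

Fluorescence microscopy of molecules suggests another route.
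A molecule can be located by subtracting the frames taken before and after it bleaches \cite{Gordon,Qu}, even in a densely labelled sample \cite{Simonson,Burnette}.
Alternatively, small random subsets can be activated and located in turn \cite{Betzig,Rust}.
We borrow both ideas.
Earlier theory gives the precision for one emitter on a background \cite{Thompson}, Cram\'er--Rao bounds for single frames \cite{Sun}, the trade-off between overlap errors and acquisition speed \cite{Small}, and the effect of the labelling density \cite{Fitzgerald}.
Two questions have to be answered before these ideas can be relied on in a QGM.
The first is whether atoms can be assigned to their exact sites in an arbitrarily large and dense lattice, where loss events overlap and atoms also hop.
The second is whether a joint analysis of the entire movie could do so with far fewer photons than simple frame subtraction.

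In this work, we answer both questions.
We prove that frame subtraction reconstructs any occupation pattern at any $\beta$ with of order $\beta^6$ photons per atom, up to a logarithmic factor, and that no analysis of the movie can lower the exponent.
Repeated random dilution lowers the cost continuously to $\beta^2$, again with a matching lower bound.
To our knowledge these are the first matching bounds for such a readout.
They extend site-resolved imaging from $\beta\lesssim2$ to arbitrary $\beta$ at a polynomial cost.
The results are theorems about a stated model.
We report no experiment or simulation, and our constants are not optimized, so we do not claim a higher numerical fidelity for any of the instruments above.

\Sref{sec:model} defines the model and states the two bounds.
In \sref{sec:events} we locate a single loss event, and in \sref{sec:imaging} we bound the error for the whole lattice, including hopping.
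\Sref{sec:lower} proves the lower bound, and \sref{sec:conclusion} gives our conclusions.

\section{Imaging model and atom preparation}
\label{sec:model}
We set $a=1$ and assume $\beta\ge1$.
Initially each site of an $L\times L$ array in $\mathbb{Z}^2$ holds zero or one atom, as it does after the usual parity projection.
The error $\varepsilon$ is the expected fraction of the $L^2$ sites whose \emph{initial} occupation is assigned incorrectly, and the fidelity is $1-\varepsilon$.
The atoms need not survive the readout.
Throughout, $c$ and $C$ denote positive absolute constants whose values may change from line to line.

The point spread function (PSF) is the normalized Airy pattern
\begin{equation}
h(y)=\beta^{-2}H(y/\beta),\qquad H(u)=\frac{J_1(\pi|u|)^2}{\pi|u|^2}.
\end{equation}
The Fourier transform of $H$ is $\hat H(f)=(2/\pi)(\arccos|f|-|f|\sqrt{1-|f|^2})$ for $|f|\le1$, and zero otherwise.
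The Poisson summation formula and direct evaluation give
\begin{equation}
\label{eq:psf}
\sum_{z\in\mathbb{Z}^2}h(y-z)=1,\qquad \hat H(f)>0.39\quad\mbox{for }|f|\le1/2.
\end{equation}

Each atom is assigned independently and uniformly to one of $B$ batches, where $1\le B\le\beta^2$, and the batches are imaged one after another.
The case $B=1$ is an ordinary QGM.
For $B>1$, all atoms are first shelved in a dark state, such as a metastable state of Yb.
Before the $k$th batch, a global pulse returns each shelved atom with probability $1/(B-k+1)$.
Any bright atoms left at the end of a batch are removed.
We assume that shelved atoms stay dark and undisturbed.
At unit filling, the mean number of atoms of one batch in an area $\beta^2$ is
\begin{equation}
m=\beta^2/B\ge1 .
\end{equation}

We measure time in units in which an atom of full brightness gives one detected photon on average, and we restart the clock for each batch.
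Let $n_z(t)\in\{0,1\}$ indicate a bright atom on site $z$.
The atoms emit independently and incoherently.
Given their trajectories, the detected photons form a Poisson process in the whole image plane with intensity
\begin{equation}
\label{eq:intensity}
I(y,t)=\sum_z\eta_z\,n_z(t)\,h(y-z)+I_{\mathrm{bg}}(y).
\end{equation}
The brightness factors $\eta_z\in[1/2,1]$ and the integrable background $0\le I_{\mathrm{bg}}\le1/B$ are static, and neither needs to be known.

A bright atom is lost at the rate $\gamma$, so that its mean number of detected photons is at most $1/\gamma$.
This rate includes any loss added on purpose, for example by weak pumping into a dark state.
A bright atom also hops at the rate $\gamma_h$, by a displacement drawn from an arbitrary fixed distribution on $\mathbb{Z}^2$.
If it lands on another bright atom, both are lost in a light-assisted collision.

\begin{theorem}
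\label{thm:upper}
Let $0<\gamma\le1/e$.
For every $L$ and every initial occupation pattern, the reconstruction defined in \sref{sec:events} has
\begin{equation}
\label{eq:upper}
\varepsilon\le C\,\gamma\,\frac{\beta^6}{B^2}\,\ln^6\frac1\gamma+C\,\frac{\gamma_h}{\gamma}.
\end{equation}
\end{theorem}

For the converse we remove the imperfections and allow any law for the loss times.

\begin{theorem}
\label{thm:lower}
Let $L\ge30\beta$, $\eta_z=1$, $I_{\mathrm{bg}}=0$ and $\gamma_h=0$.
Let the sites be occupied independently with probability $1/2$.
Let the atoms stay bright for independent times with an arbitrary common distribution of mean $N$, independent of their positions and batches.
If $N\le c\,\beta^6/B^2$, then every reconstruction from the positions and arrival times of all photons has $\varepsilon\ge1/20$.
\end{theorem}

Here $N$ is the mean number of detected photons per atom.
Theorem~\ref{thm:lower} covers continuous loss, removal pulses between frames, and a single exposure without loss.

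A rough argument explains the exponent.
On the background of $m$ atoms, a frame of duration $T$ shows one missing atom with a signal-to-noise ratio of about $\sqrt{T/m}$.
To locate it to a fraction $1/\beta$ of the PSF width, we need $T\sim m\beta^2$ \cite{Thompson}.
The $m$ atoms should disappear in different frames, so that $N\sim mT\sim m^2\beta^2=\beta^6/B^2$.
The proofs below do not rely on this argument.

\section{Localization of loss events in an optical lattice}
\label{sec:events}
Put $\Lambda=\ln(1/\gamma)\ge1$.
We may assume $\gamma m^2\beta^2\Lambda^6\le1$, since equation \eref{eq:upper} is otherwise trivial.
In particular, $B\le\beta^2\le1/\gamma$.
In this section and the next we consider one batch.
The phrase `within $R$' refers to the maximum norm, while $|\cdot|$ is the Euclidean norm.

We first remove the long tails of the Airy pattern with a linear filter.
Using a classical construction \cite{Ingham}, we define
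\begin{equation}
G(u)=g(u_1)g(u_2),\qquad g(v)=\prod_{k=1}^{\infty}\frac{\sin(v/k^2)}{v/k^2}.
\end{equation}
The function $g$ is the characteristic function of a sum of independent variables uniform on $[-k^{-2},k^{-2}]$.
Hence $\hat G$ is bounded and is supported in $|f|\le\sqrt2\,\pi/12<1/2$.
Each factor with $k^2\le|v|/e$ has modulus at most $1/e$, so that
\begin{equation}
\label{eq:decay}
|g(v)|\le\exp\left(1-\sqrt{|v|/e}\right).
\end{equation}
Also, $G(0)=1$, the Hessian at the origin is negative definite, and $|G(u)|<1$ for $u\ne0$.
There is therefore a constant $\kappa\in(0,1)$ with
\begin{equation}
\label{eq:peak}
G(u)\le1-\kappa\min(|u|^2,1).
\end{equation}
We define the filter $K$ by $\hat K=\hat G/\hat H$ on the support of $\hat G$, and $\hat K=0$ elsewhere.
By equation \eref{eq:psf}, $\hat K$ is bounded and compactly supported.
Thus $K$ and $\nabla K$ are bounded and square integrable.
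All these functions are real, and $K$, $G$ and $H$ are even, so that
\begin{equation}
\label{eq:filter}
\int K\left(\frac{y-x}{\beta}\right)h(y-z)\,\rmd^2y=G\left(\frac{x-z}{\beta}\right).
\end{equation}

We set $\delta=\kappa/100$ and choose a radius, a frame duration and a number of steps,
\begin{equation}
\label{eq:parameters}
R=\lceil C_1\beta\Lambda^2\rceil,\qquad T=C_2\,m\beta^2\Lambda^2,\qquad j_{\max}=\lceil\Lambda/(\gamma T)\rceil .
\end{equation}
By equation \eref{eq:decay} and $\beta^2\le\rme^{\Lambda}$, a sufficiently large absolute constant $C_1$ ensures that
\begin{equation}
\label{eq:tail}
\sum_{z\in\mathbb{Z}^2,\ \|z\|_\infty>R}|G(z/\beta)|\le C\beta^2\exp\left(-\frac12\sqrt{\frac{R}{e\beta}}\right)\le\frac{\delta}{\beta^2}.
\end{equation}
The constant $C_2\ge1$ is fixed in lemma~\ref{lem:noise}.

Frame $j$ collects the photons arriving in $[jT,(j+1)T)$, for $j=0,\dots,j_{\max}$.
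At each step $j<j_{\max}$ we form the filtered difference image
\begin{equation}
F_j(x)=\frac1T\left[\sum_{y\in\mathrm{frame}\ j}K\left(\frac{y-x}{\beta}\right)-\sum_{y\in\mathrm{frame}\ j+1}K\left(\frac{y-x}{\beta}\right)\right],
\end{equation}
where $y$ runs over the photon positions.
An array site $x$ is \emph{flagged} at step $j$ if $F_j(x)\ge1/8$ and $F_j(x)>F_j(x')$ for every other $x'\in\mathbb{Z}^2$ within $R$ of $x$.
We declare a site occupied if and only if it is flagged at some step of some batch.
This is the entire reconstruction.

By equation \eref{eq:filter},
\begin{equation}
\label{eq:signal}
F_j(x)=\sum_zw_j(z)\,G\left(\frac{x-z}{\beta}\right)+\xi_j(x),
\end{equation}
where the shot noise $\xi_j$ has zero mean given the trajectories, and
\begin{equation}
w_j(z)=\frac{\eta_z}{T}\left[\int_{jT}^{(j+1)T}n_z(t)\,\rmd t-\int_{(j+1)T}^{(j+2)T}n_z(t)\,\rmd t\right].
\end{equation}
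The mean background has cancelled.
We call a change of $n_z(t)$ a \emph{switch}.
We have $|w_j(z)|\le1$, and $w_j(z)=0$ unless $z$ switches during $\Delta_j=(jT,(j+2)T)$.

It is convenient to construct the dynamics as follows.
Each atom $i$ independently receives a batch label, an exponential time $\tau_i$ of rate $\gamma$, and an unending random walk $X_i(t)$ from its initial site $x_i$.
During its batch, the atom follows $X_i$ until $\tau_i$ or an earlier collision.
We call $(x_i,\tau_i)$ its \emph{scheduled loss}.
A switch is \emph{regular} if it is the loss at $\tau_i$ of an atom which has never hopped.
All other switches are \emph{irregular}.

We call a pair $(x,j)$ \emph{quiet} if all sites $x'$, $x''$ within $R$ of $x$ satisfy
\begin{equation}
\label{eq:quiet}
|\xi_j(x')|\le\delta,\qquad|\xi_j(x')-\xi_j(x'')|\le\delta\,|x'-x''|/\beta^2 .
\end{equation}

\begin{lemma}
\label{lem:noise}
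If $C_2$ is a sufficiently large absolute constant, the expected number of pairs $(x,j)$ in a batch which are not quiet is at most $C\gamma L^2/B$.
\end{lemma}

\begin{proof}
Let $\varphi(y)$ be either $K((y-x')/\beta)$ or, for $x'\ne x''$,
\[
\frac{\beta}{|x'-x''|}\left[K\left(\frac{y-x'}{\beta}\right)-K\left(\frac{y-x''}{\beta}\right)\right].
\]
In both cases $|\varphi|\le C_0$ and $\int\varphi^2\le C_0^2\beta^2$, with an absolute constant $C_0$.
Equation \eref{eq:quiet} holds if, for each such $\varphi$ and each of the two frames, the sum of $\varphi$ over the photons differs from its conditional mean by at most $u=\delta T/(2\beta)$.

The conditional variance of this sum is $V=\int_{\mathrm{frame}}\rmd t\int\varphi^2I\,\rmd^2y$.
It obeys $V\le C_0^2T(W+m)$, where the term $m$ accounts for the background and
\[
W=\sum_i\mathbf{1}[i\mbox{ is in the batch}]\,\frac{1}{C_0^2T}\int_{\mathrm{frame}}\rmd t\int\varphi(y)^2\,h(y-X_i(t))\,\rmd^2y .
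\]
The terms of $W$ are independent and lie in $[0,1]$.
The walks are translation invariant and start on distinct sites, so the expected number of walks of the batch on any site is at most $1/B$.
Equation \eref{eq:psf} then gives $\E W\le m$.
Since $\E\,\rme^W\le\rme^{(e-1)m}$, we have $W\le2m+6\Lambda$ except with probability at most $\gamma^6$.
On this event $V\le9C_0^2Tm\Lambda$.

Bernstein's inequality for Poisson processes \cite{Reynaud} states that a sum with $|\varphi|\le C_0$ and variance $V$ deviates from its mean by more than $u$ with probability at most $2\exp[-u^2/(2V+2C_0u/3)]$.
Here
\[
\frac{u^2}{2V+2C_0u/3}\ge\min\left(\frac{\delta^2T}{144\,C_0^2\,m\beta^2\Lambda},\ \frac{3\delta T}{8C_0\beta}\right)\ge6\Lambda
\]
if $C_2$ is large enough.
Each test therefore fails with probability at most $3\gamma^6$.
There are at most $CR^4$ tests for each of the $L^2j_{\max}$ pairs.
Finally, $R^4j_{\max}B\le C\gamma^{-4}\Lambda^9\le C\gamma^{-5}$.
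\end{proof}

The next lemma shows that an isolated loss is assigned to its exact site, however many atoms surround it.

\begin{lemma}
\label{lem:isolated}
Let $(x,j)$ be quiet.
Suppose that within $2R$ of $x$ during $\Delta_j$ there is either no switch, or a single switch, which is regular and occurs at a site $z$.
\begin{enumerate}
\item If $x$ is flagged at step $j$, then the switch exists and $z=x$.
\item If $z=x$ and $w_j(x)\ge1/4$, then $x$ is flagged at step $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $w=w_j(z)\in[0,1]$, or $w=0$ if there is no switch.
For $x'$ within $R$ of $x$, all other switching sites are farther than $R$ from $x'$.
Equations \eref{eq:tail} and \eref{eq:signal} give
\[
\left|F_j(x')-w\,G\left(\frac{x'-z}{\beta}\right)-\xi_j(x')\right|\le\frac{\delta}{\beta^2}.
\]
If $x$ is flagged, then $w\,G((x-z)/\beta)\ge1/8-2\delta>1/10$.
Thus $w>1/10$, and $z$ is within $R$ of $x$ by equation \eref{eq:tail}.
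The same two facts hold under the hypothesis of (ii).

Let $x'\ne z$ be within $R$ of $x$, and put $\rho=\min(|x'-z|^2/\beta^2,1)\ge\beta^{-2}$.
Since $|x'-z|\ge1$, equations \eref{eq:peak} and \eref{eq:quiet} give
\[
F_j(z)-F_j(x')\ge\frac{\kappa\rho}{10}-\frac{2\delta}{\beta^2}-\delta\min\left(\frac{|x'-z|}{\beta^2},2\right)\ge\left(\frac{\kappa}{10}-4\delta\right)\rho>0 .
\]
Hence $z$ is the unique maximizer of $F_j$ within $R$ of $x$, which proves (i).
In case (ii) we also have $F_j(x)\ge1/4-2\delta>1/8$, so $x$ is flagged.
\end{proof}

\section{Site-resolved imaging}
\label{sec:imaging}
We now prove theorem~\ref{thm:upper}.
The essential point is that a hop, or a coincidence of two losses, causes only a bounded number of errors, although it disturbs the image over at least $\beta^2$ sites.

Let $S$ be the number of hops in the batch.
A hop produces at most three irregular switches: one at its origin, one at its destination, and one at the later loss of the hopping atom.
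It prevents at most two scheduled losses from occurring as regular switches.
We call a scheduled loss \emph{crowded} if another scheduled loss of the batch lies within $4R$ in space and $2T$ in time, and we let $S'$ be the number of crowded losses.
The probability density of $\tau_i$ is at most $\gamma$, so that
\begin{equation}
\label{eq:counts}
\E S\le\frac{L^2}{B}\,\frac{\gamma_h}{\gamma},\qquad
\E S'\le\frac{L^2}{B}\,\frac{(8R+1)^2}{B}\,4\gamma T .
\end{equation}

We first count the false detections.
Suppose that an initially empty site $x$ is flagged at a quiet pair $(x,j)$.
By lemma~\ref{lem:isolated}(i), within $2R$ of $x$ during $\Delta_j$ there is an irregular switch, or there are two regular switches.
In the latter case both are crowded.
We charge the error to one irregular switch or crowded loss found in this way.
Sites flagged at the same step are more than $R$ apart, so at most 16 of them lie within $2R$ of a given switch.
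Each switch belongs to at most two intervals $\Delta_j$.
There are therefore at most $32(3S+S')$ false detections at quiet pairs.

We next count the missed atoms.
Consider an atom of the batch with $T\le\tau_i\le j_{\max}T$, and choose a step $j$ with $|\tau_i-(j+1)T|\le T/2$.
Suppose that its scheduled loss occurs as a regular switch and is not crowded, and that no irregular switch lies within $2R$ and $2T$ of it.
This loss is then the only switch within $2R$ of $x_i$ during $\Delta_j$, and
\[
w_j(x_i)=\eta_{x_i}\left(1-\frac{|\tau_i-(j+1)T|}{T}\right)\ge\frac14 .
\]
By lemma~\ref{lem:isolated}(ii), the atom is detected if $(x_i,j)$ is quiet.
Uncrowded losses within $2R$ of a common site are more than $2T$ apart in time.
One irregular switch can therefore spoil at most two of them.
Apart from pairs which are not quiet, at most $2S+S'+6S$ of the atoms considered are missed.
Finally, $\tau_i$ lies outside $[T,j_{\max}T]$ with probability at most $\gamma T+\gamma$.

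Each pair which is not quiet accounts for at most one further error.
We add the contributions of the $B$ batches, and use lemma~\ref{lem:noise} and equation \eref{eq:counts}, to obtain
\begin{equation}
\varepsilon\le C\left(\gamma+\gamma T+\frac{R^2}{B}\,\gamma T+\frac{\gamma_h}{\gamma}\right).
\end{equation}
Equation \eref{eq:parameters} gives $R^2/B\le Cm\Lambda^4$ and $T=C_2m\beta^2\Lambda^2$.
The first three terms are thus at most $C\gamma m^2\beta^2\Lambda^6$, which proves theorem~\ref{thm:upper}.

The proof uses the Airy pattern only through its normalization, its evenness and the bounds in equation \eref{eq:psf}.
It applies, with different constants, to any known even PSF whose lattice sum is bounded and whose transfer function is bounded away from zero at low frequencies.

To reach a target error $\varepsilon_0<1/20$, we choose the total loss rate
\begin{equation}
\label{eq:choice}
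\gamma=\frac{c\,\varepsilon_0B^2}{\beta^6\ln^6(\beta/\varepsilon_0)} .
\end{equation}
For a sufficiently small $c$, equation \eref{eq:upper} gives $\varepsilon\le\varepsilon_0$ whenever $\gamma_h\le c\,\varepsilon_0\gamma$.
The natural loss and hopping rates are nearly equal in both Yb microscopes discussed above \cite{Yamamoto,Villela}.
In such a case loss must be added deliberately, so that most atoms disappear before they hop.
If both natural rates are at most $\gamma_0$, the target is reached provided that
\begin{equation}
\label{eq:quality}
\gamma_0\le\frac{c\,\varepsilon_0^2B^2}{\beta^6\ln^6(\beta/\varepsilon_0)} .
\end{equation}

\section{Minimum photon number}
\label{sec:lower}
We now prove theorem~\ref{thm:lower}, whose hypothesis reads $N\le c\,m^2\beta^2$.
We give the observer additional information, which can only reduce the smallest attainable error, and show that the error is still large.

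We tile the array with horizontal pairs of neighbouring sites, omitting one column if $L$ is odd.
A pair is \emph{single} if it holds exactly one atom.
The atom of a single pair $d$ with centre $x_d$ is at $x_d+\sigma_d\mathbf{e}/2$, where $\mathbf{e}=(1,0)$ and $\sigma_d=\pm1$.
We reveal which pairs are single, the batch and the bright time $\tau_d$ of each of their atoms, and the complete state of all other sites.
We also identify and discard the photons from those other sites.
The signs $\sigma_d$ remain independent and uniform.
Determining the occupation of either site of a single pair is equivalent to determining its sign.
We distinguish two cases, separated by an absolute constant $m_0$ which is chosen below.

\subsection{Few bright atoms per resolution area}
Let $m<m_0$, and reveal which pair emitted each photon.
We have $h=|\psi|^2$, where $\hat\psi$ is uniform on the disc of radius $1/(2\beta)$.
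With $h_\pm(y)=h(y\mp\mathbf{e}/2)$, Plancherel's theorem gives
\[
\int\left(\sqrt{h_+}-\sqrt{h_-}\right)^2\le\int|\partial_1\psi|^2=\frac{\pi^2}{4\beta^2}.
\]
The two Poisson processes for $\sigma_d=\pm1$ have the Bhattacharyya overlap $O=\exp[-(\tau_d/2)\int(\sqrt{h_+}-\sqrt{h_-})^2]$.
Their total variation distance is at most $\sqrt{1-O^2}\le\pi\sqrt{\tau_d}/(2\beta)$.
After averaging over $\tau_d$, the probability of a wrong sign is at least $1/2-\pi\sqrt N/(4\beta)$.
Since $N\le c\,m_0^2\beta^2$, this exceeds 0.45 for a small enough $c$.
Single pairs cover on average at least a fraction $29/60$ of the array, so that $\varepsilon>1/20$.

\subsection{Many bright atoms per resolution area}
For $m\ge m_0$, the long-lived atoms produce shot noise which hides the positions of the short-lived ones.
We quantify this with the following comparison of a Poisson channel and a Gaussian channel.
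The mutual information $\mathcal{I}$ is measured in nats, and we use its standard properties \cite{Cover}.

\begin{lemma}
\label{lem:information}
Let $\sigma_1,\dots,\sigma_D$ be independent uniform signs.
Let $Y$ be a Poisson process with intensity $I_\sigma=I_0+\sum_d\sigma_d\phi_d$, where $I_0$ and the $\phi_d$ are integrable.
Suppose that $I_\sigma\ge I_{\min}$ for all $\sigma$, with a positive function $I_{\min}$.
Then the matrix $\Gamma_{dd'}=\int\phi_d\phi_{d'}/I_{\min}$, if finite, satisfies
\begin{equation}
\mathcal{I}(\sigma;Y)\le\frac32\ln\det(1+\Gamma).
\end{equation}
\end{lemma}

\begin{proof}
Let $Z=\Gamma^{1/2}\sigma+\zeta$, where $\zeta$ is an independent standard Gaussian vector.
Then $\mathcal{I}(\sigma;Y)\le\mathcal{I}(\sigma;Z)+\mathcal{I}(\sigma;Y|Z)$.
The covariance of $Z$ is $1+\Gamma$, so the Gaussian maximum-entropy bound gives $\mathcal{I}(\sigma;Z)\le\frac12\ln\det(1+\Gamma)$.

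The linear estimate $\tilde\sigma=\Gamma^{1/2}(1+\Gamma)^{-1}Z$ has the error covariance $(1+\Gamma)^{-1}$.
Put $\tilde I=\max(I_{\min},I_0+\sum_d\tilde\sigma_d\phi_d)$.
The conditional information is at most the expected relative entropy between the Poisson processes of intensities $I_\sigma$ and $\tilde I$.
Using $\ln v\le v-1$, we obtain
\[
\mathcal{I}(\sigma;Y|Z)\le\E\int\left(I_\sigma\ln\frac{I_\sigma}{\tilde I}-I_\sigma+\tilde I\right)\le\E\int\frac{(I_\sigma-\tilde I)^2}{I_{\min}} .
\]
Since $I_\sigma\ge I_{\min}$, taking the maximum in $\tilde I$ can only reduce $|I_\sigma-\tilde I|$.
The last expression is thus at most $\Tr[\Gamma(1+\Gamma)^{-1}]\le\ln\det(1+\Gamma)$.
\end{proof}

We need two properties of the Airy pattern.
Put $\omega(u)=(1+|u|)^{-3}$.
First, there is a constant $A$ such that, for every multi-index $\alpha$,
\begin{equation}
\label{eq:derivatives}
|\partial^\alpha H(u)|\le CA^{|\alpha|}\omega(u).
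\end{equation}
For $\alpha=0$ this follows from $J_1(\pi r)^2=2\cos^2(\pi r-3\pi/4)/(\pi^2r)+O(r^{-2})$.
Choose a Schwartz function $\chi$ with $\hat\chi=1$ on the unit disc.
On $H$ and its derivatives, $\partial_i$ acts as a convolution with $\partial_i\chi$.
Since $\omega(u-v)\le\omega(u)(1+|v|)^3$, induction gives equation \eref{eq:derivatives} with $A=\max_i\int(1+|v|)^3|\partial_i\chi(v)|\,\rmd^2v$.

Second, there is a constant $c_0>0$ such that, for every $u$,
\begin{equation}
\label{eq:ring}
\max_{|v|\le1/2}H(u-v)\ge c_0\,\omega(u).
\end{equation}
For large $|u|$ this holds because $|u-v|$ sweeps a full period of the squared cosine.
For bounded $u$ it holds by compactness, because the nonzero analytic function $H$ cannot vanish on a disc.

\paragraph{Shot noise of the long-lived atoms.}
We divide the array into square cells aligned with the pairs.
Each cell consists of $k\times k$ blocks of side $s=2\lceil\beta/(2k)\rceil$, where $k$ is an absolute constant.
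We require $m_0\ge k^2$.
Then $\beta\ge k$, and the side $\ell=ks$ of a cell lies between $\beta$ and $3\beta$.

Take the origin at the centre of a cell and fix an image point $y$.
Let $v$ attain the maximum in equation \eref{eq:ring} for $u=y/\beta$.
The point $\beta v$ lies in one block, and all sites $x$ of that block satisfy $|x/\beta-v|\le3\sqrt2/k$.
By equation \eref{eq:derivatives}, we can fix $k$ so large that all these sites have
\begin{equation}
\label{eq:block}
h(y-x)\ge\frac{c_0}{2\beta^2}\,\omega(y/\beta).
\end{equation}

Write $\tau_d=Q(U_d)$, where $Q$ is the quantile function of the bright time and $U_d$ is uniform on $(0,1)$.
We call an atom \emph{early} if $U_d<1/2$ and \emph{late} otherwise.
With $t_*=Q(1/2)\le2N$, early atoms have $\tau_d\le t_*$ and late atoms have $\tau_d\ge t_*$.
A \emph{group} consists of the atoms in single pairs of one cell and one batch.
We reveal all $U_d$, the signs of all late atoms, and the group which emitted each photon.
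Given this information, the groups are independent, and photons after $t_*$ carry no information on the unknown signs.

A given pair contributes an early atom to a given group of its cell with probability $1/(4B)$, and likewise a late atom.
The number of late atoms of the group in a block is thus binomial with mean $s^2/(8B)\ge m/(8k^2)$.
The number $D$ of its early atoms is binomial with mean $\ell^2/(8B)\ge m/8$.
We call the group \emph{good} if every block contains at least $m/(16k^2)$ of its late atoms, and $D\ge0.9\,\ell^2/(8B)$.
By Chebyshev's inequality, we can fix $m_0$ so that a group is good with probability at least 0.9.

For a good group, equation \eref{eq:block} shows that the intensity for $t<t_*$ is everywhere at least
\begin{equation}
I_{\min}(y)=\frac{c_0}{32k^2}\,\frac{m}{\beta^2}\,\omega(y/\beta).
\end{equation}
Lemma~\ref{lem:information} applies to the signs of its $D$ early atoms, on $\mathbb{R}^2\times[0,t_*)$, with
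\begin{equation}
\phi_d(y,t)=\mathbf{1}[t<\tau_d]\;p(y-x_d),\qquad p=(h_+-h_-)/2 .
\end{equation}

\paragraph{Eigenvalues of $\Gamma$.}
We show that all $\phi_d$ lie close to a subspace of small dimension, in the norm $\|\phi\|^2=\int\phi^2/I_{\min}$.
Equation \eref{eq:derivatives} gives $|\partial^\alpha p(y)|\le CA^{|\alpha|}\beta^{-3-|\alpha|}\omega(y/\beta)$.
Both coordinates of $x_d$ have modulus at most $3\beta/2$.
The terms of the Taylor series $p(y-x_d)=\sum_\alpha(-x_d)^\alpha\partial^\alpha p(y)/\alpha!$ therefore obey
\begin{equation}
\label{eq:taylor}
\left[\int\left(\frac{x_d^\alpha\,\partial^\alpha p(y)}{\alpha!}\right)^2\frac{\rmd^2y}{I_{\min}(y)}\right]^{1/2}\le\frac{C\,a_\alpha}{\beta\sqrt m},\qquad a_\alpha=\frac{(3A/2)^{|\alpha|}}{\alpha!}.
\end{equation}
We have used the integrability of $\omega$ in two dimensions.
Note that $\sum_\alpha a_\alpha=\rme^{3A}$ and $\sum_\alpha\sqrt{a_\alpha}<\infty$.
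In particular, $\Tr\Gamma\le CDt_*/(m\beta^2)$.

For an integer $r\ge1$, put $r_\alpha=\lfloor r\,\rme^{-3A}a_\alpha\rfloor$.
In term $\alpha$ of $\phi_d$, we replace $\tau_d$ by the nearest of the times $i\,t_*/(r_\alpha+1)$, with $i=0,\dots,r_\alpha$.
The step function for $i=0$ vanishes, so the modified terms span at most $r_\alpha$ dimensions as $d$ varies.
The modified functions thus lie in one subspace of dimension at most $\sum_\alpha r_\alpha\le r$.
In term $\alpha$ the time has changed by at most $t_*/(r_\alpha+1)\le\rme^{3A}t_*/(ra_\alpha)$.
The distance of each $\phi_d$ from the subspace is therefore at most
\[
\sum_\alpha\frac{C\,a_\alpha}{\beta\sqrt m}\sqrt{\frac{t_*}{r\,a_\alpha}}\le C\sqrt{\frac{t_*}{m\beta^2r}} .
\]

Let $\mu_1\ge\mu_2\ge\cdots$ be the eigenvalues of the Gram matrix $\Gamma$.
The sum $\sum_{j>r}\mu_j$ is the smallest total squared distance of the $\phi_d$ from a subspace of dimension at most $r$.
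Hence $\sum_{j>r}\mu_j\le CDt_*/(m\beta^2r)$.
We take $r=\lfloor j/2\rfloor$ for $j\ge2$, and use the trace bound for $j=1$, to find
\begin{equation}
\mu_j\le\frac{\Theta}{j^2},\qquad\Theta=\frac{CDt_*}{m\beta^2}.
\end{equation}
It follows that $\ln\det(1+\Gamma)\le\int_0^\infty\ln(1+\Theta/v^2)\,\rmd v=\pi\sqrt\Theta$.
Since $D\ge m/10$ and $t_*\le2N$, lemma~\ref{lem:information} gives
\begin{equation}
\label{eq:perbit}
\frac{\mathcal{I}(\sigma;Y)}{D}\le\frac{C\sqrt N}{m\beta}.
\end{equation}

\paragraph{Number of wrong sites.}
For $N\le c\,m^2\beta^2$ with a small enough $c$, the right side of equation \eref{eq:perbit} is at most $1/200$.
Let $\varepsilon_d$ be the smallest probability of error for $\sigma_d$.
Fano's and Pinsker's inequalities give $\mathcal{I}(\sigma_d;Y)\ge2(1/2-\varepsilon_d)^2$.
The independence of the signs gives $\sum_d\mathcal{I}(\sigma_d;Y)\le\mathcal{I}(\sigma;Y)$.
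The average of $\varepsilon_d$ over the early atoms of a good group is therefore at least $1/2-\sqrt{1/400}=0.45$.

Each sign determines two sites, and each cell contains $B$ groups.
Complete cells cover at least a fraction $(1-\ell/L)^2\ge0.81$ of the array.
We conclude that
\[
\varepsilon\ge0.81\times0.9\times\frac{0.9}{8}\times2\times0.45>\frac1{20},
\]
which completes the proof of theorem~\ref{thm:lower}.

\section{Conclusion}
\label{sec:conclusion}
We have shown that a time-resolved QGM can determine the initial occupation of a lattice at any filling and at any ratio $\beta$ of resolution to spacing.
Let $N_{\min}$ be the smallest mean photon number per atom, over all loss-time distributions and reconstructions, which gives an error of at most $\varepsilon_0<1/20$ for every array and pattern in the absence of hopping.
Theorem~\ref{thm:lower} and equation \eref{eq:choice} give
\begin{equation}
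c\,\frac{\beta^6}{B^2}\le N_{\min}\le\frac{C}{\varepsilon_0}\,\frac{\beta^6}{B^2}\,\ln^6\frac{\beta}{\varepsilon_0},\qquad1\le B\le\beta^2 .
\end{equation}
A natural loss rate $\gamma_0$ limits the mean photon number to $1/\gamma_0$.
At fixed fidelity and up to logarithms, the largest attainable $\beta$ is therefore of order $\gamma_0^{-1/6}$ without shelving, and of order $\gamma_0^{-1/2}$ with $B\approx\beta^2$ batches.
By equation \eref{eq:quality}, these values remain attainable when the atoms also hop at the rate $\gamma_0$.

The advantage is one of scaling, and it concerns large $\beta$.
The loss per detected photon is about $3\times10^{-4}$ in \cite{Yamamoto} and $6\times10^{-5}$ in \cite{Villela}, and our constants do not certify a useful fidelity at these values.
The model also omits collective light scattering, finite pixels, the excess noise of the camera, and errors of the shelved atoms.
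The lower bound concerns camera detection under uniform illumination, and does not restrict schemes which address or move selected atoms.

Within this model, the method for $B=1$ needs only a sequence of frames and a uniform loss process.
It therefore applies also to atoms without ground-state structure, such as bosonic Yb and strontium.
It turns each improvement of the cooling during imaging into a power-law gain in resolution, which can be spent on a shorter lattice constant or on an objective of smaller aperture.

\end{document}
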